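\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,enumerate}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bW}{\mathbf{W}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\bij}{\mathrm{bij}}
\newcommand{\supp}{\mathrm{supp}}
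\newcommand{\piU}{\pi_1^{\mathrm{U}}}
\newcommand{\fram}{\mathfrak{m}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A note on the existence of small Cohen-Macaulay algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bhatt showed that the cone over a projective variety $A$ of characteristic $p$ has no module-finite Cohen-Macaulay extension if the slope $<1$ part of the rigid cohomology of $A$ is non-zero in an intermediate degree. We prove the converse when $A$ is smooth and $H^1(A,\calO_A)=0$. In general the converse is false, which answers a question of Bhatt. We find further obstructions, coming from Nori's unipotent fundamental group scheme, and show that for smooth $A$ there are no others when this group scheme is finite.
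\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a complete noetherian local domain of characteristic $p$. By Hochster and Huneke \cite{HH}, the union of the finite extension domains of $R$ is Cohen-Macaulay (CM). By Huneke and Lyubeznik \cite{HL}, one finite extension already kills the local cohomology of $R$ below the top degree. That extension usually has unwanted local cohomology of its own, and this note asks when the process can be brought to an end.

\begin{definition}
A {\em small CM algebra} for a noetherian ring $R$ is a module-finite ring extension $R \hookrightarrow S$ with $S$ CM. As in \cite{Bh}, the ring $S$ need not be reduced.
\end{definition}

Fix an algebraically closed field $k$ of characteristic $p$, a normal projective $k$-variety $A$ of dimension $d \geq 2$, and an ample line bundle $L$ on $A$. Let $\widehat{R}$ be the completion of $R = \oplus_{t \geq 0} H^0(A,L^t)$ at its homogeneous maximal ideal $\fram$. Following an example of Sannai and Singh \cite[Example 5.3]{SS}, Bhatt proved:

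\begin{theorem}[{\cite[Theorem 1.2]{Bh}}]
\label{thm:bhatt}
If $\widehat{R}$ has a small CM algebra, then $H^i_\rig(A)_{<1} = 0$ for $0 < i < d$.\footnote{The proof in \cite{Bh} is written for normal $S$. It covers every $S$, since the injection of rational Witt vector local cohomology constructed there, into that of the normalisation of a component of $S$, factors through that of $S$.}
\end{theorem}

Shimomoto and Tavanfar \cite{ST} used this to produce examples in mixed characteristic. The underlying obstruction is that a ring with a small CM algebra is {\em Witt CM}: its local cohomology with coefficients in $W\calO_\Q$ vanishes below the top degree. Bhatt asked whether this is also sufficient \cite[Remark 2.12]{Bh}, and we know of no later work on the question. Our answer involves Nori's unipotent fundamental group scheme $\piU(A)$. If it has finitely many components, then $A$ has a largest connected \'etale Galois cover of $p$-power degree, which we call $\widetilde{A}$.

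\begin{theorem}
\label{thm:main}
Consider the following conditions.
\begin{enumerate}[\rm(a)]
\item Some power of the Frobenius homomorphism of $\piU(A)$ has finite image. In particular, $\widetilde{A}$ exists.
\item $H^i_\rig(\widetilde{A})_{<1} = 0$ for $0 < i < d$.
\end{enumerate}
If $\widehat{R}$ has a small CM algebra, then {\rm (a)} and {\rm (b)} hold. Conversely, assume that $A$ is smooth, that $\piU(A)$ is finite, and that {\rm (b)} holds. Then there is a finite flat surjection $Y \to A$ with $H^i(Y,\calO_Y) = 0$ for $0 < i < d$, and $\widehat{R}$ has a small CM algebra.
\end{theorem}

Since $\piU(A)$ is trivial exactly when $H^1(A,\calO_A) = 0$, we obtain a converse to Theorem \ref{thm:bhatt}.

\begin{corollary}
\label{cor:converse}
Assume that $A$ is smooth and $H^1(A,\calO_A) = 0$. Then $\widehat{R}$ has a small CM algebra if and only if $H^i_\rig(A)_{<1} = 0$ for $0 < i < d$.
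\end{corollary}

This applies to the product of $\P^1$ with any supersingular K3 surface, the test case proposed in \cite{Bh}. In the other direction, Theorem \ref{thm:main} gives Witt CM rings with no small CM algebra for every $p$ and in every dimension $\geq 3$ (Example \ref{ex:negative}). For smooth $A$, the theorem leaves one case undecided: that in which (a) and (b) hold but $\piU(A)$ is infinite. See Remark \ref{rmk:open}.

The corresponding problem for modules is different. When $A$ is smooth, $\widehat{R}$ always has a small CM module, by an argument of Hartshorne (see \cite{Ho}). The recent counterexamples to the existence of such modules \cite{An,Ch,OAI} are in characteristic $0$.

\subsection*{A summary of the proof}
We describe the existence proof when $A$ is the product of $\P^1$ and a supersingular K3 surface. The group to be removed is $H^2(A,\calO_A) = k$. Frobenius kills it, but the source of Frobenius is another copy of $A$. Instead, we lift a generator to $H^2(A,W[F])$, where $W[F]$ is the kernel of Frobenius on Witt vectors. The total space of the resulting gerbe has $H^1(\calO) = H^2(\calO) = 0$. As $W[F]$ is not of finite type, the Godeaux-Serre method \cite{Se} does not turn this gerbe into a finite cover. We therefore present it by a cosimplicial algebra, using a cocycle with finitely many non-zero Witt components, all nilpotent. This algebra has a weight filtration whose deep part is acyclic in low degrees, and dividing by that part leaves a cosimplicial algebra of vector bundles. Finally, we show that {\em every} such algebra has the same cohomology in degrees $<d$ as some finite flat cover.

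In general we kill classes one at a time, using the groups $W[F]$, $\alpha_p$ and $\Z/p$, and condition (b) makes the process stop. The procedure imitates the killing of homotopy groups in topology. The groups being killed are, informally, the unipotent homotopy groups of Mondal and Reinecke \cite{MR}, although we do not use their theory. The use of finite group schemes to kill individual coherent classes goes back to \cite{HL,Bh2}.

\subsection*{Notation}
A vector bundle is {\em unipotent} if it is an iterated extension of copies of $\calO$. The unipotent bundles on $A$ form a Tannakian category, whose group is $\piU(A)$. This group scheme is profinite, and its group of components is the maximal pro-$p$ quotient of the \'etale fundamental group \cite[Chapter IV]{No}. We use the isomorphism $H^i_\rig(A)_{<1} \simeq H^i(A,W\calO_A)_\Q$ of \cite[Theorem 1.1]{BBE}.

We write $W_r$ for Witt vectors of length $r$, and $F$, $V$, $\rho$ for Frobenius, Verschiebung and restriction. A finite length $W(k)$-module $M$ with a Frobenius-semilinear operator $F$ splits as $M_\nil \oplus M_\bij$, with $F$ nilpotent on the first summand and bijective on the second. Both summands are exact functors of $M$, and the notation extends to direct limits.

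All cosimplicial objects are truncated at level $d+2$. We use their cohomology only in degrees $\leq d$, where the truncation has no effect. Tensor products of cosimplicial objects are taken termwise, and their cohomology is computed by the Eilenberg-Zilber theorem. Cochains on the simplex $\Delta^j$ are normalised.

\section{Proof}

\subsection{Remarks on cosimplicial algebras}

\begin{definition}
A {\em model} over a projective $k$-scheme $Y$ is a cosimplicial commutative $\calO_Y$-algebra $\calA$ whose terms are vector bundles of finite rank. We write $H^i(\calA)$ and $H^i(W_r\calA)$ for hypercohomology on $Y$, and set $D^i(\calA) = \colim_{r} H^i(W_r \calA)$, with transition maps $V$.
\end{definition}

The groups $H^i(W_r\calA)$ have finite length. The operator $\rho$ on $D^i(\calA)$ is locally nilpotent and satisfies $F\rho = p$. There is an exact sequence, compatible with $F$,
\begin{equation}
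\label{eq:rho}
\cdots \to H^i(\calA) \to D^i(\calA) \stackrel{\rho}{\to} D^i(\calA) \to H^{i+1}(\calA) \to \cdots.
\end{equation}
The Artin-Schreier-Witt sequence on the simplicial scheme $\Spec(\calA)$ gives
\begin{equation}
\label{eq:asw}
D^i(\calA)_\bij \simeq H^i(\Spec(\calA)_{\mathrm{\acute{e}t}},\Q_p/\Z_p) \otimes_{\Z_p} W(k).
\end{equation}
By \eqref{eq:rho}, this module has finite length if and only if it is killed by a power of $p$.

The first step is to replace models by schemes. The module constructed below is squarefree in the sense of Yanagawa \cite{Ya}, and the last paragraph of the proof follows \cite{Se,KV}.

\begin{proposition}
\label{prop:realise}
Let $Y$ be a connected projective CM $k$-scheme of dimension $d$, and let $\calA$ be a model over $Y$ with $H^0(\calA) = k$. Then there are a finite flat surjection $Y' \to Y$ and isomorphisms $H^i(W_r\calA) \simeq H^i(Y',W_r\calO_{Y'})$ for all $i < d$ and all $r$, compatible with $F$, $V$ and $\rho$.
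\end{proposition}

\begin{proof}
For non-empty $I \subset \{0,\dots,d\}$ put $\calA_I = \calA^{|I|-1}$, and put $\calA_\emptyset = \calO_Y$. Inclusions of subsets give algebra maps between the $\calA_I$. Let $P = \P^d_Y$, with coordinates $z_0,\dots,z_d$, and let $\calB$ be the sheaf of algebras on $P$ attached to the graded $\calO_Y[z_0,\dots,z_d]$-algebra
\[ \bigoplus_{u \in \N^{d+1}} \calA_{\supp(u)} \cdot z^u. \]

We first check that $\calB$ is a vector bundle. Fix an index $i$. For $I \ni i$, the normalised chain complex $C_*(\Delta^I)$ is the direct sum of $\Z \cdot [i]$ and of the two-term complexes spanned by $[J]$ and $\partial [J]$, for $i \in J \subset I$ with $|J| \geq 2$. By the Dold-Kan correspondence, $\calA_I^\vee$ is the sheaf of chain maps from $C_*(\Delta^I)$ to the normalised complex of $\calA^\vee$. It follows that $\calA_I = \oplus_{i \in J \subset I} M_J$, compatibly with enlarging $I$, for vector bundles $M_J$ independent of $I$. On the chart $z_i \neq 0$, the sheaf $\calB$ is therefore $\oplus_{J \ni i} M_J \otimes \calO_P$, with the summand $M_J$ generated in multidegree $\prod_{l \in J} (z_l/z_i)$.

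Next we compute its cohomology. The \v{C}ech complex of $\calB$ for the standard cover is graded by the $u \in \Z^{d+1}$ with $\sum u_l = 0$. In multidegree $u$, the term indexed by a non-empty set $I$ is $\calA_{I \cup \supp(u)}$ if $I$ contains every $l$ with $u_l < 0$, and is zero otherwise. If $u \neq 0$, then $u$ has both positive and negative entries. Choosing $l$ with $u_l > 0$ and pairing $I$ with $I \cup \{l\}$ shows that this part is acyclic. In multidegree $0$ we find the complex of the punctured cube $I \mapsto \calA_I$. This computes the partial totalisation $\mathrm{Tot}_d(\calA)$, because the poset of non-empty subsets is cofinal in $\Delta_{\leq d}$ \cite[Lemma 1.2.4.17]{Lu}. Thus the diagonal maps $\calA^a \to \prod_{|I| = a+1} \calA_I$ induce a map $\R\Gamma(Y,\calA) \to \R\Gamma(P,\calB)$ whose cone has no cohomology in degrees $< d$.

Finally, let $H = \calO(1) \boxtimes \calO_Y(1)$ be ample on $P$, and take $m \gg 0$. Forms of degree $m$ vanishing on a given positive-dimensional subvariety of $\P^d$ have codimension at least $m+1 > \dim(Y)$. So $d$ general sections of $H^m$ cut every fibre of $P \to Y$ in dimension $0$, and their zero scheme $\Gamma$ is finite and flat over $Y$. Put $Y' = \Spec(\calB|_\Gamma)$. As $P$ is CM of dimension $2d$, we have $H^i(P,\calB \otimes H^{-jm}) = 0$ for $i < 2d$ and $j \geq 1$. By the Koszul complex, the cone of $\R\Gamma(P,\calB) \to \R\Gamma(Y',\calO_{Y'})$ has no cohomology in degrees $< d$.

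Both comparison maps come from ring homomorphisms, so they are defined for $W_r$ as well. Their cones for $W_r$ are iterated extensions of the cones above, which gives the isomorphisms. Since $Y'$ is non-empty and $Y$ is connected, $Y' \to Y$ is surjective.
\end{proof}

Let $G$ be $\alpha_p = W_1[F]$ or $W[F]$. For $m \geq 1$, let $K(G,m)$ be the simplicial scheme $[j] \mapsto Z^m(\Delta^j,G)$, and let $\calE(G,m)$ be its cosimplicial ring of functions. Giving the $i$-th Witt coordinate weight $p^i$ defines a grading $\calE(G,m) = \oplus_{w \geq 0} \calE(G,m)_w$. Each graded piece has finite dimensional terms, and the piece of weight $0$ is $k$.

\begin{lemma}
\label{lem:em}
The groups $H^b(\calE(G,m))$ are finite dimensional. They vanish for $0 < b < m$, and have dimension at most $1$ for $b \in \{0,m,m+1\}$. If $G = W[F]$, they also vanish for $b = m+1$.
\end{lemma}

\begin{proof}
The Cartier duals of $\alpha_p$ and $W[F]$ have coordinate rings $\Lambda = k[t]/(t^p)$ and $\Lambda = k[[t]]$ respectively. For $m = 1$ the cohomology is $\Ext^*_\Lambda(k,k)$, and the claims follow. The diagonal of the nerve of $K(G,m)$ is homotopy equivalent to $K(G,m+1)$. This gives a spectral sequence with $E_1^{s,*} = \widetilde{H}^*(\calE(G,m))^{\otimes s}$ converging to $H^*(\calE(G,m+1))$. Column $s$ contributes only in total degrees $\geq s(m+1)$. Hence each total degree is finite dimensional, and only $s = 1$ contributes in degrees $m+1$ and $m+2$. Now use induction on $m$.
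\end{proof}

The next lemma measures the effect of killing one class.

\begin{lemma}
\label{lem:step}
Let $2 \leq n < d$ and $\tau \in \{\nil,\bij\}$. Let $\calA$ be a model with $H^0(\calA) = k$ and $H^1(\calA) = 0$. Let $\calB$ be a quasi-coherent cosimplicial $\calA$-algebra with an exhaustive filtration $\calA = \calB_{\leq 0} \subset \calB_{\leq 1} \subset \cdots$ whose $w$-th graded piece is quasi-isomorphic to $\calA \otimes_k \calE(G,n-1)_w$. Assume that a non-zero class $\eta \in H^n(\calA)_\tau$ dies in $H^n(\calB)$. Let $\calA'$ be a model which is the quotient of $\calB$ by an ideal with no hypercohomology in degrees $\leq n+1$. Then:
\begin{enumerate}[\rm(1)]
\item $H^i(\calA') = H^i(\calA)$ for $i < n$.
\item If $G = W[F]$, then $H^n(\calA') = H^n(\calA)/k\eta$.
\item If $H^{n-1}(\calA)_\tau = 0$ and $D^n(\calA)_\tau$ has finite length, then $D^n(\calA')_\tau$ has strictly smaller length.
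\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_r$ be the cone of $W_r\calA \to W_r\calA'$. We have $H^i(C_1) = H^i(\calB/\calA)$ for $i \leq n$. By Lemma \ref{lem:em}, the K\"unneth formula and $H^1(\calA) = 0$, this group vanishes for $i < n-1$ and has dimension at most $1$ for $i \in \{n-1,n\}$. It also vanishes for $i = n$ when $G = W[F]$. As $\eta$ dies, the boundary map identifies $H^{n-1}(C_1)$ with $k\eta$. This proves (1) and (2).

For (3), put $Q^i = \colim_r H^i(C_r)_\tau$. These groups fit into a sequence like \eqref{eq:rho}. By (1) and \eqref{eq:rho}, we have $D^{n-1}(\calA)_\tau = D^{n-1}(\calA')_\tau = 0$. Hence $\eta$ is non-zero in $D^n(\calA)_\tau$, and
\[ 0 \to Q^{n-1} \to D^n(\calA)_\tau \to D^n(\calA')_\tau \to Q^n \]
is exact. So $Q^{n-1}$ is non-zero of finite length, and the nilpotent operator $\rho$ is not surjective on it. Its cokernel injects into $H^n(C_1)_\tau$, which has dimension at most $1$, and therefore equals it. It follows that $\rho$ is injective on $Q^n$. Since $\rho$ is locally nilpotent, $Q^n = 0$.
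\end{proof}

\subsection{Killing Frobenius-nilpotent classes}

In this subsection $X$ is a smooth projective variety of dimension $d$. For a power $q$ of $p$, let $X_q \to X$ denote the $q$-th power Frobenius, which is finite and flat.

\begin{definition}
An {\em infinitesimal model} is a model $\calA$ over $X$ together with a finite multiplicative filtration $\calA = \Fil^0 \supset \Fil^1 \supset \cdots$ by cosimplicial ideals, such that the terms of each $\gr^a \calA$ are vector bundles and $\gr^0\calA$ is the constant algebra $\calO_{X_q}$ for some $q$.
\end{definition}

A power $F^e$ kills $\Fil^1$, so $p^e = V^eF^e$ kills $W(\Fil^1)$. Consequently
\begin{equation}
\label{eq:inf}
H^i(W\calA)_\Q \simeq H^i(X,W\calO_X)_\Q \quad \text{and} \quad D^i(\calA)_\bij \simeq D^i(\calO_X)_\bij.
\end{equation}
Fix non-zero sections $s_\alpha$ of an ample line bundle on $X$, finite in number and with no common zero. For a tuple $\underline{\alpha} = (\alpha_0,\dots,\alpha_j)$, let $\Theta_{\underline{\alpha}}$ be the sum of the divisors of the $s_\alpha$ over the distinct entries of the tuple, and let $U_{\underline{\alpha}}$ be its affine complement. The cosimplicial ring $\calR^j = \prod_{\underline{\alpha}} \Gamma(U_{\underline{\alpha}},\calA^j)$ computes $H^*(\calA)$, and $W_r(\calR)$ computes $H^*(W_r\calA)$. Let $\calN \subset \calR$ be the nilpotent ideal defined by $\Fil^1$.

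\begin{lemma}
\label{lem:moves}
Let $\calA$ be an infinitesimal model with $\gr^0\calA = \calO_{X_q}$.
\begin{enumerate}[\rm(1)]
\item There is a quasi-isomorphism $\calA \to \calA^+$ to an infinitesimal model which preserves $\Fil^1$ and induces the Frobenius map $\calO_{X_q} \to \calO_{X_{pq}}$ on $\gr^0$.
\item Given finitely many elements of $\calN$, there is a quasi-isomorphism $\calA \to \calA(m)$ to an infinitesimal model contained in the sheaf version of $\calR$, such that these elements are global sections of $\Fil^1\calA(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $T = X_{pq}$ and $(\calA^+)^j = \calA^j \otimes_{\calO_X} \calO_{T^{j+1}}$, with all fibre products taken over $X$. Then $\calA \to \calA^+$ is a quasi-isomorphism by flat descent. Let $J$ be the ideal of the diagonal copy of $T$ in $X_q \times_X T^{j+1}$, and let $I \subset (\calA^+)^j$ be its preimage. In local coordinates, $X_q \times_X T^{j+1}$ is the spectrum of a truncated polynomial algebra over $T$, and $J$ is generated by the variables. So each $J^b/J^{b+1}$ is a vector bundle on $T$. Choose $B$ such that $J^B = 0$ at every level, and set
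\[ \Fil^u \calA^+ = \sum_{aB+b \geq u} I^b \cdot \Fil^a \calA \cdot \calA^+. \]
This filtration is multiplicative. For $u = aB+b$ with $0 \leq b < B$, its graded piece is $\gr^a\calA \otimes_{\calO_{X_q}} J^b/J^{b+1}$. This is a vector bundle, because $\gr^a\calA$ is a maximal CM sheaf on the regular scheme $X_q$.

(2) Inside the sheaf version of $\calR^j$, put
\[ \Fil^a \calA(m)^j = \prod_{\underline{\alpha}} \ \sum_{a' \geq a} (\Fil^{a'}\calA^j)(a'm\Theta_{\underline{\alpha}}) \quad (a \geq 1), \qquad \calA(m) = \calA + \Fil^1\calA(m). \]
This is a filtered cosimplicial algebra with $\gr^0 = \gr^0\calA$. For $a \geq 1$, its $a$-th graded piece is the tensor product of $\gr^a\calA$ with $[j] \mapsto \prod_{\underline{\alpha}} \calO(am\Theta_{\underline{\alpha}})$. The latter is a resolution of $\calO_X$, since the usual \v{C}ech contraction applies wherever one $s_\alpha$ is invertible. So $\calA(m)$ is an infinitesimal model quasi-isomorphic to $\calA$. Any element of $\calN$ lies in $\Fil^1\calA(m)$ for $m \gg 0$.
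\end{proof}

\begin{proposition}
\label{prop:nil}
Assume that $H^i(X,W\calO_X)_\Q = 0$ for $0 < i < d$, and that $X$ has an infinitesimal model with $H^0 = k$ and $H^1 = 0$. Then $X$ has such a model $\calA$ with $H^i(\calA)_\nil = 0$ for all $i < d$.
\end{proposition}

\begin{proof}
Let $\calA$ be an infinitesimal model with $H^0 = k$ and $H^1 = 0$. Suppose that $n < d$ is the least degree with $H^n(\calA)_\nil \neq 0$, so $n \geq 2$. Write $D = D^n(\calA)_\nil$. Put $\bW = W_1$ if $D$ has finite length and $\bW = W$ otherwise, and put $G = \bW[F]$.

\smallskip
{\em Step 1: there is a class in $H^n(\bW\calA)$ which is killed by $F$ and has non-zero image $\eta \in H^n(\calA)$.} This is clear if $\bW = W_1$, so assume that $D$ has infinite length. Since $D^{n-1}(\calA)_\nil = 0$, we have $H^n(W_r\calA)_\nil = \ker(\rho^r|D)$, and its image in $H^n(\calA)$ is $\rho^{r-1}\ker(\rho^r|D)$. This image is non-zero for every $r$, as otherwise $D = \ker(\rho^{r-1}|D)$ would have finite length. By the Mittag-Leffler condition, the submodule $M = \lim_r H^n(W_r\calA)_\nil$ of $H^n(W\calA)$ is non-zero.

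The module $M$ is $V$-adically separated, the kernel of $M \to H^n(\calA)$ is $VM$, and $V$ is injective on $M$ because $H^{n-1}(\calA)_\nil = 0$. By \eqref{eq:inf}, every element of $M$ is killed by a power of $p = VF$, and hence by a power of $F$. Take a non-zero element of $M$ killed by $F$, and divide it by $V$ as often as possible.

\smallskip
{\em Step 2: after replacing $\calA$ by a quasi-isomorphic infinitesimal model, there are normalised cochains $c \in \bW(\Gamma(X,\Fil^1\calA^n))$ and $b \in \bW(\Gamma(X,\Fil^1\calA^{n-1}))$ with only finitely many non-zero Witt components, such that}
\[ \delta c = 0, \qquad Fc = \delta b, \qquad [c_0] = \eta. \]
Write $\Phi(-)$ for the homotopy fibre of $F:\bW(-) \to \bW(-)$. The class from Step 1 lifts to $H^n(\Phi(\calR))$. The map $\calA \to \calA^+$ of Lemma \ref{lem:moves}(1) induces $F$ on $\Phi(\calR/\calN)$, and $F$ is null-homotopic on its own fibre. After replacing $\calA$ by $\calA^+$, we may therefore assume that $\eta$ comes from a class $\xi \in H^n(\Phi(\calN))$.

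Suppose that $\bW = W$. As $\calN$ is nilpotent, the Witt vectors with finitely many non-zero components form a $W(k)$-submodule $\widehat{W}(\calN) \subset W(\calN)$, stable under $F$ and $V$. Let $\widehat{\Phi}$ be the fibre of $F$ on it. Twisting the target of $F$ by Frobenius makes $\widehat{\Phi}$ a complex of modules over the noetherian skew polynomial ring $W(k)[V]$. Now $\widehat{W}(\calN)$ has a finite filtration with quotients
\[ \widehat{W}(\gr^a\calN) = \bigoplus_{i \geq 0} V^i \gr^a\calN \qquad (a \geq 1), \]
and $\gr^a\calN$ has finite dimensional cohomology. So $H^{n+1}(\widehat{\Phi})$ is finitely generated over $W(k)[V]$, and its $V$-power torsion is killed by $V^{r-1}$ for some $r$.

We have $\widehat{\Phi}/V^r = \Phi(\calN)/V^r$, so the image $\overline{\xi} \in H^n(\widehat{\Phi}/V)$ of $\xi$ lifts to $H^n(\widehat{\Phi}/V^r)$. The boundary of $\overline{\xi}$ in $H^{n+1}(\widehat{\Phi})$ is therefore $V^{r-1}y$ for some $y$ with $V^ry = 0$, and hence vanishes. Thus $\overline{\xi}$ lifts to $H^n(\widehat{\Phi})$, and we replace $\xi$ by such a lift.

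In both cases, $\xi$ is now represented by a pair $(c,b)$ with finitely many non-zero components in $\calN$. Lemma \ref{lem:moves}(2) makes these components global sections.

\smallskip
{\em Step 3: killing $\eta$.} A point $t$ of $\Spec(\calA^j)$ determines cochains $c(t)$ and $b(t)$ on $\Delta^j$. Define a cosimplicial $\calA$-algebra $\calB$ by
\[ \Spec(\calB^j) = \{ (t,x) \ : \ x \in C^{n-1}(\Delta^j,\bW),\ \delta x = c(t),\ Fx = b(t) \}. \]
Then $\eta$ dies in $\calB$. A solution of $\delta x = c(t)$ is freely determined by its values $x_\sigma$ on the $(n-1)$-faces $\sigma$ containing the vertex $0$. The cocycle $Fx - b(t)$ vanishes as soon as it vanishes on these faces. Hence
\[ \calB^j = \calA^j[x_{\sigma,i}]/(x_{\sigma,i}^p - b_{\sigma,i}), \]
which is free over $\calA^j$ on the monomials $\mu$ with all exponents $< p$. Give $x_{\sigma,i}$ weight $p^i$, and write $w(\mu)$ for the weight of $\mu$. For a face not containing $0$, the $i$-th component of $x$ is an isobaric polynomial of weight $p^i$ in the $x_{\sigma,l}$ and the components $c_{\sigma',l}$ of $c$, the latter also counted with weight $p^l$. So the $\calA$-span $\calB_{\leq w}$ of the monomials of weight $\leq w$ is a cosimplicial submodule. Its graded pieces are $\calA \otimes_k \calE_w$, where $\calE = \calE(G,n-1)$.

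\smallskip
{\em Step 4: passing to a finite quotient.} Choose an integer $\lambda$ such that $\lambda > p^{i+1}$ whenever $c_i \neq 0$ or $b_i \neq 0$. This is possible by Step 2. Give $\Fil^a\calA$ weight $\lambda a$, and set
\[ \Fil^u\calB^j = \bigoplus_\mu \Fil^{\lceil (u - w(\mu))/\lambda \rceil}\calA^j \cdot \mu, \]
where $\Fil^a\calA = \calA$ for $a \leq 0$. This filtration is multiplicative, because $x_{\sigma,i}^p = b_{\sigma,i}$ lies in $\Fil^{p^{i+1}}\calB$. It is cosimplicial by the description in Step 3, because $c_{\sigma',l}$ lies in $\Fil^{p^l}\calB$. Its graded pieces are vector bundles of finite rank, and $\gr^0\calB = \gr^0\calA$. Thus $\calA' = \calB/\Fil^u\calB$ is an infinitesimal model for every $u \geq 1$.

By Lemma \ref{lem:em}, there is a $w_0$ such that $\calE_w$ has no cohomology in degrees $\leq n+1$ for $w > w_0$. The filtration $\calB_{\leq w}$ induces a filtration of $\Fil^u\calB$ with graded pieces
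\[ \Fil^{\lceil (u-w)/\lambda \rceil}\calA \otimes_k \calE_w. \]
Take $u$ so large that these are zero for $w \leq w_0$. For $w > w_0$ they have no hypercohomology in degrees $\leq n+1$, by the K\"unneth formula. The same then holds for $\Fil^u\calB$, and Lemma \ref{lem:step} applies to $\calA'$ with $\tau = \nil$.

\smallskip
{\em Step 5: termination.} Replacing $\calA$ by $\calA'$ does not change the cohomology in degrees $< n$. If $D$ has infinite length, it lowers $\dim H^n(\calA)_\nil$. If $D$ has finite length, it lowers that length. After finitely many replacements we have $H^n(\calA)_\nil = 0$, and we go on to the next degree.
\end{proof}

\subsection{Killing \'etale classes}

We say that a model $\calA$ satisfies $(*)$ if $H^0(\calA) = k$ and $H^1(\calA) = 0$, and if for $0 < i < d$ the operator $F$ is bijective on $H^i(\calA)$ and $D^i(\calA)$ has finite length. For such a model, $D^i(\calA) = D^i(\calA)_\bij$ for $i < d$. The covers given by Proposition \ref{prop:realise} inherit $(*)$.

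\begin{proposition}
\label{prop:etale}
Let $Y$ be a projective CM $k$-scheme of dimension $d$ such that $\calO_Y$ satisfies $(*)$. Then there is a finite flat surjection $Y' \to Y$ with $H^0(Y',\calO_{Y'}) = k$ and $H^i(Y',\calO_{Y'}) = 0$ for $0 < i < d$.
\end{proposition}

\begin{proof}
Suppose that $n < d$ is the least positive degree with $H^n(Y,\calO_Y) \neq 0$. Then $n \geq 2$, and there is a non-zero class $\eta = F\eta$ in this group. We will construct a model $\calB$ satisfying $(*)$, with $H^i(\calB) = 0$ for $0 < i < n$ and with $D^n(\calB)$ shorter than $D^n(\calO_Y)$. Proposition \ref{prop:realise} and induction then finish the proof.

Choose an ample line bundle $H$ whose positive powers have no higher cohomology, and sections $s_0,\dots,s_r$ of $H$ with no common zero. Let $P_\bullet \to \calO_Y$ be their Koszul resolution, so $P_j = \wedge^{j+1}((H^{-1})^{\oplus (r+1)})$. There is a chain map $\varphi:F^*P_\bullet \to P_\bullet$ over $\calO_Y$, given on the summand indexed by $I$ by multiplication by $\prod_{\alpha \in I}s_\alpha^{p-1}$. Both $\Hom(P_\bullet,\calO_Y)$ and $\Hom(F^*P_\bullet,\calO_Y)$ compute $\R\Gamma(Y,\calO_Y)$. Hence $\eta$ is represented by a cocycle $c:P_n \to \calO_Y$, and $F^*c - c\varphi = b \circ F^*\partial$ for some $b:F^*P_{n-1} \to \calO_Y$. Form the following complex of vector bundles in degrees $0,\dots,n-1$:
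\[ \calV = \big[ (P_{n-1} \oplus \calO_Y)/(\partial,-c)P_n \to P_{n-2} \to \cdots \to P_0 \big]. \]
The rule $(v,a) \mapsto (\varphi v, a + bv)$ in degree $0$ extends $\varphi$ to a chain map $F^*\calV \to \calV$. We view it as a $p$-linear operator $\varphi$ on $\calV$, which restricts to Frobenius on the subbundle $\calO_Y \subset \calV^0$. The quotient $\calK = \calV/\calO_Y$ has a $\varphi$-equivariant quasi-isomorphism to $\calO_Y[-(n-1)]$, and this is locally a homotopy equivalence. The class of the extension $\calO_Y \to \calV \to \calK$ is $\pm\eta$.

Regard $\calV$ and $\calK$ as cosimplicial bundles by Dold-Kan. Let $e$ be the section $1$ of $\calO_Y \subset \calV$, and put
\[ \calB = \Sym(\calV)/(e-1,\ v^p - \varphi(v) \text{ for } v \in \calV). \]
This is a model. Filtering it by degree gives $\calB_{\leq 1} = \calV$, so $\eta$ dies in $\calB$, and $\gr\,\calB = \Sym(\calK)/(v^p)$. A functor applied termwise preserves cosimplicial homotopies. So the natural map $\gr\,\calB \to \calO_Y \otimes_k \calE(\alpha_p,n-1)$ is locally a homotopy equivalence in each weight. Lemma \ref{lem:step}, with $\calA' = \calB$ and $\tau = \bij$, shows that $H^i(\calB) = H^i(\calO_Y)$ for $i < n$ and that $D^n(\calB)_\bij$ is shorter than $D^n(\calO_Y)$.

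It remains to check $(*)$. Let $y$ be a geometric point of $Y$ with residue field $\kappa$. The simplicial scheme $\Spec(\calB_y)$ is a torsor under the simplicial group $\Spec(\Sym(\calK_y)/(v^p - \varphi v))$, and a choice of vertex trivialises it. The map $\calK_y \to \kappa[-(n-1)]$ then gives a map $K(\Z/p,n-1) \to \Spec(\calB_y)$. This is a quasi-isomorphism on functions, since it is one on associated graded pieces. So $F$ is bijective on $H^*(\calB_y)$. By Artin-Schreier theory, $\Spec(\calB_y)$ also has the same cohomology with coefficients in $\Q_p/\Z_p$ as $K(\Z/p,n-1)$.

The spectral sequence computing the cohomology sheaves $\calH^b(\calB)$ from $\gr\,\calB$ starts with trivial bundles. Its differentials are constant matrices, because $H^0(Y,\calO_Y) = k$. So $\calH^b(\calB)$ is a unipotent bundle with fibres $H^b(\calB_y)$, and it is trivial because $H^1(Y,\calO_Y) = 0$. It follows that $F$ is bijective on
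\[ H^a(Y,\calH^b(\calB)) = H^a(Y,\calO_Y) \otimes_k H^0(Y,\calH^b(\calB)) \]
for $a < d$, and hence on $H^i(\calB)$ for $i < d$.

Finally, consider the direct images of $\Q_p/\Z_p$ along $\Spec(\calB) \to Y$. The zeroth is $\Q_p/\Z_p$. For $b > 0$, the $b$-th has as stalks the finite group $H^b(K(\Z/p,n-1),\Q_p/\Z_p)$, so it is killed by a power of $p$. The Leray spectral sequence and \eqref{eq:asw} show that $D^i(\calB)$ is killed by a power of $p$ for $0 < i < d$. It therefore has finite length.
\end{proof}

\subsection{The main theorem}

We prove the two halves of Theorem \ref{thm:main} separately.

\begin{proof}[Proof of Theorem \ref{thm:main}: existence]
Put $X = \widetilde{A}$ and $\Pi = \piU(A)$. Let $Y_0 \to A$ be the universal $\Pi$-torsor, so that $\calO_{Y_0}$ corresponds to the regular representation. Unipotent bundles are closed under extensions, so $H^i(Y_0,\calO_{Y_0}) = H^i(\Pi,\calO(\Pi))$ for $i \leq 1$. This is $k$ for $i = 0$ and zero for $i = 1$.

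The map $Y_0 \to X$ is a torsor under the identity component $\Pi^0$. If the $q$-th power Frobenius kills $\Pi^0$, then this torsor has a section over $T = X_q$. Let $\calA^j$ be the structure sheaf of $Y_0 \times_X T^{j+1}$, filtered by powers of the ideal of $T$, embedded by the section and the diagonal. We have $Y_0 \times_X T^{j+1} \simeq \Pi^0 \times T^{j+1}$, and locally on $T$ this is the product of $T$ with a pointed finite local $k$-scheme. So $\calA$ is an infinitesimal model. It is quasi-isomorphic to $\calO_{Y_0}$ by flat descent.

By (b) and Proposition \ref{prop:nil}, we can replace $\calA$ by an infinitesimal model with $H^0 = k$ and $H^1 = 0$ on whose cohomology $F$ is bijective in degrees $< d$. For $0 < i < d$, the finitely generated $\Z_p$-module $H^i(X,\Z_p)$ embeds in the torsion group $H^i(X,W\calO_X)$. Hence $H^i(X,\Q_p/\Z_p)$ is finite. By \eqref{eq:asw} and \eqref{eq:inf}, the model $\calA$ satisfies $(*)$. Propositions \ref{prop:realise} and \ref{prop:etale} now give a finite flat surjection $Y \to X \to A$ with $H^0(Y,\calO_Y) = k$ and $H^i(Y,\calO_Y) = 0$ for $0 < i < d$.

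We conclude as in Hartshorne's construction of small CM modules. The scheme $Y$ is CM of dimension $d$. By Serre vanishing and duality, there is a power $q$ of $p$ such that $H^i(Y,L^{qt}) = 0$ for $i > 0$ and $t > 0$, and also for $i < d$ and $t < 0$. Then $S = \oplus_{t \geq 0} H^0(Y,L^{qt})$ has no local cohomology below degree $d+1$, so it is CM. The map $R \to S$ given by $f \mapsto f^q$ is finite and injective. Thus $S \otimes_R \widehat{R}$ is a small CM algebra for $\widehat{R}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: necessity]
Let $S$ be a small CM algebra for $\widehat{R}$. Passing to a factor, we may assume that $S$ is local of dimension $d+1 \geq 3$. Its punctured spectrum $U$ maps to $A$, and satisfies $H^0(U,\calO_U) = S$ and $H^1(U,\calO_U) = 0$. In particular, every unipotent bundle on $A$ becomes trivial on $U$.

We first show that a single finite cover of $A$ trivialises all these bundles. Let $S'$ be the normalisation of a component of $S$, with punctured spectrum $U'$. Let $B$ be the normalisation of $\Spec_A(\oplus_{t \geq 0}L^t) \otimes_R \widehat{R}$ in the fraction field of $S'$. The preimage of the zero section is a Cartier divisor $Z \subset B$ with complement $U'$. Each component $Z_i$ of $Z$ is finite and surjective over $A$, and $\calO(-Z)|_Z$ is the pullback of $L$.

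We claim that $H^1(B,\calO_B) \to H^1(U',\calO_{U'})$ is injective. If not, $\calO_B(*Z)/\calO_B$ has a non-zero section, represented by local functions $f_\alpha$ with regular differences. Let $\nu > 0$ be the maximum over $i$ of its pole order along $Z_i$ divided by the multiplicity of $Z_i$ in $Z$. Choose $N \geq 1$ with $N\nu \in \Z$. Then the $f_\alpha^N$ are local sections of $\calO(N\nu Z)$, and their differences vanish along $Z_{\mathrm{red}}$. They glue to a non-zero section of an anti-ample line bundle on $Z_{\mathrm{red}}$, which is impossible. This proves the claim. By induction on the rank, every unipotent bundle on $A$ is trivial on $B$, and hence on the normalisation $A'$ of $Z_1$.

After enlarging $A'$, we may factor $A' \to A$ as a quotient $g:A' \to A$ by a finite group $\Gamma$ followed by a power $F^e$ of Frobenius. For a unipotent bundle $E$, we have $g^*F^{e*}E = E_0 \otimes \calO_{A'}$ for a representation $E_0$ of $\Gamma$. The stabiliser of a point acts trivially on the fibre at that point, and hence on $E_0$. Let $\Gamma_1$ be the subgroup generated by all stabilisers. Then $F^{e*}E$ is trivialised by the \'etale cover $A'/\Gamma_1 \to A$, which does not depend on $E$. The functor $F^{e*}$ corresponds to the $e$-th power of the Frobenius homomorphism of $\piU(A)$. The image of that homomorphism is therefore a quotient of $\Gamma/\Gamma_1$, which proves (a).

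Since $S$ is strictly henselian, the Artin-Schreier sequence gives $H^1(U,\Z/p) = 0$. By induction, every torsor on $U$ under a finite $p$-group is trivial, so $U \to A$ lifts to $\widetilde{A}$. Taking global functions shows that $S$ is a finite extension of the completed section ring of $(\widetilde{A},L)$. Theorem \ref{thm:bhatt} for $\widetilde{A}$ gives (b).
\end{proof}

\begin{remark}
Suppose that $A$ is smooth, descends to $\F_q$, and has $H^1(A,\calO_A) = 0$. By \cite{KM}, Corollary \ref{cor:converse} then says that $\widehat{R}$ has a small CM algebra if and only if $q$ divides every Frobenius eigenvalue on $H^i(A,\Q_\ell)$ for $0 < i < d$. So in this case the answer depends only on the zeta function.
\end{remark}

The first example shows that Witt CM rings need not have small CM algebras.

\begin{example}
\label{ex:negative}
Fix $p$ and $d \geq 2$. Let $E$ be a supersingular elliptic curve, and let $B = E \otimes_\Z \Z[\zeta_p]^m$, with $m(p-1) > d$. The group $G = \Z/p$ acts on the abelian variety $B$ through $\zeta_p$, with finitely many fixed points. Let $A \subset B/G$ be a general $d$-dimensional complete intersection of very ample divisors. Then $A$ is smooth, and its preimage $A' \subset B$ is a connected \'etale $G$-cover. For $i < d$, weak Lefschetz gives $H^i_\rig(A') = H^i_\rig(B)$, which has slope $i/2$. As $H^1_\rig(B)^G = 0$, we get
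\[ H^i_\rig(A)_{<1} = 0 \text{ for } 0 < i < d, \qquad H^1_\rig(A')_{<1} \neq 0. \]
If $\widetilde{A}$ exists, then the second group injects into $H^1_\rig(\widetilde{A})_{<1}$. So $\widehat{R}$ has no small CM algebra, whatever the polarisation.

Choose $L$ with $H^i(A,L^t) = 0$ for $0 < i < d$ and $t \neq 0$. By d\'evissage, $H^{i+1}_\fram(W\calO_{\widehat{R}})$ is then a quotient of $H^i(A,W\calO_A)$ for $0 < i < d$, so $\widehat{R}$ is Witt CM.

The same variety answers negatively the variant of the question in \cite[Remark 2.12]{Bh} that asks for an alteration $Y \to A$ with no intermediate cohomology. If $H^1(Y,\calO_Y) = 0$, then $Y$ lifts to $A'$. It then has a non-constant map to $B$, which forces $H^1(Y,\calO_Y) \neq 0$.
\end{example}

\begin{example}
Let $p = 2$ and $A = E \times \P^1$, with $E$ an Enriques surface. Then $H^i_\rig(A)_{<1} = 0$ for $i = 1,2$. According as $E$ is classical, supersingular or singular, $\piU(A)$ is trivial, $\alpha_2$ or $\Z/2$, since the canonical double cover has $H^1(\calO) = 0$ \cite{BM}. In the last case that cover is an ordinary K3 surface \cite{Cr}, so (b) fails. Thus $\widehat{R}$ has a small CM algebra exactly when $E$ is classical or supersingular.
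\end{example}

The last example shows that (a) cannot be recovered by applying Theorem \ref{thm:bhatt} to all \'etale Galois covers of $p$-power degree.

\begin{example}
Let $K = \F_q((t))$ and $k = \overline{K}$. Let $\Gamma \subset \mathrm{SL}_3(K)$ be a small principal congruence subgroup in the norm one group of a degree $3$ division algebra over $\F_q(t)$ that splits over $K$. It is a cocompact lattice, torsion-free and residually a finite $p$-group. By property (T), its finite index subgroups $\Gamma'$ have finite abelianisation. The quotient of Drinfeld's $2$-dimensional upper half space by $\Gamma'$ gives a smooth projective surface $A_{\Gamma'}$ over $k$. It has a semistable reduction whose strata are rational and whose dual complex is a $K(\Gamma',1)$ \cite{Mu}.

By semicontinuity, $h^1(\calO_{A_{\Gamma'}}) \leq \dim H^1(\Gamma',\F_p)$, while $H^1(\Gamma',\F_p)$ injects into $H^1(A_{\Gamma'},\Z/p)$. So $H^1(\calO_{A_{\Gamma'}}) = H^1(\Gamma',\F_p) \otimes k$, with $F$ bijective. It follows that every connected \'etale Galois cover of $A_\Gamma$ of $p$-power degree is some $A_{\Gamma'}$, and that
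\[ H^1(A_{\Gamma'},W\calO) = \Hom(\Gamma',\Z_p) \otimes W(k) = 0. \]
Theorem \ref{thm:bhatt} therefore gives no obstruction for any of these covers. But there are infinitely many of them, so (a) fails, and no cone over $A_\Gamma$ has a small CM algebra.
\end{example}

\begin{remark}
\label{rmk:open}
We have not proved that (a) and (b) are sufficient for all smooth $A$. The missing case is that of an infinite group scheme $\piU(A)$ with finitely many components, whose identity component is killed by a power of Frobenius. The difficulty lies entirely in degree $1$: the proof goes through whenever $\widetilde{A}$ has an infinitesimal model with $H^0 = k$ and $H^1 = 0$.

Our covers are also non-reduced in general, and we do not know whether $S$ can be taken to be a domain. In particular, the positive part of Theorem \ref{thm:main} does not produce the alterations asked for in \cite[Remark 2.12]{Bh}. For the product of $\P^1$ with a supersingular K3 surface, Bhatt observes that these exist if the surface is unirational. Zou \cite{Zo} has recently announced a proof of unirationality for Artin invariant at most $9$.
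\end{remark}

\begin{thebibliography}{BBE}

\bibitem[An]{An} C.~Anghel, {\em Polarized varieties without arithmetically Cohen-Macaulay bundles and section rings without graded maximal Cohen-Macaulay modules in characteristic zero}, arXiv:2609.15589.

\bibitem[BBE]{BBE} P.~Berthelot, S.~Bloch and H.~Esnault, {\em On Witt vector cohomology for singular varieties}, Compos. Math. 143 (2007).

\bibitem[Bh1]{Bh} B.~Bhatt, {\em On the non-existence of small Cohen-Macaulay algebras}, J. Algebra 411 (2014). Numbering follows the 2012 preprint, arXiv:1207.5413.

\bibitem[Bh2]{Bh2} B.~Bhatt, {\em Annihilating the cohomology of group schemes}, Algebra Number Theory 6 (2012).

\bibitem[BM]{BM} E.~Bombieri and D.~Mumford, {\em Enriques' classification of surfaces in char.~$p$, III}, Invent. Math. 35 (1976).

\bibitem[Ch]{Ch} L.~Chen, {\em A local cohomology obstruction to small Cohen-Macaulay modules}, arXiv:2609.24142.

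\bibitem[Cr]{Cr} R.~Crew, {\em Etale $p$-covers in characteristic $p$}, Compositio Math. 52 (1984).

\bibitem[Ho]{Ho} M.~Hochster, {\em Big Cohen-Macaulay modules and algebras and embeddability in rings of Witt vectors}, Queen's Papers in Pure and Appl. Math. 42 (1975).

\bibitem[HH]{HH} M.~Hochster and C.~Huneke, {\em Infinite integral extensions and big Cohen-Macaulay algebras}, Ann. of Math. 135 (1992).

\bibitem[HL]{HL} C.~Huneke and G.~Lyubeznik, {\em Absolute integral closure in positive characteristic}, Adv. Math. 210 (2007).

\bibitem[KM]{KM} N.~Katz and W.~Messing, {\em Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974).

\bibitem[KV]{KV} A.~Kresch and A.~Vistoli, {\em On coverings of Deligne-Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. 36 (2004).

\bibitem[Lu]{Lu} J.~Lurie, {\em Higher algebra}, 2017.

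\bibitem[MR]{MR} S.~Mondal and E.~Reinecke, {\em Unipotent homotopy theory of schemes}, arXiv:2302.10703.

\bibitem[Mu]{Mu} G.~A.~Mustafin, {\em Nonarchimedean uniformization}, Math. USSR Sb. 34 (1978).

\bibitem[No]{No} M.~V.~Nori, {\em The fundamental group-scheme}, Proc. Indian Acad. Sci. Math. Sci. 91 (1982).

\bibitem[OAI]{OAI} OpenAI, {\em A complete local domain without a small Cohen-Macaulay module}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[SS]{SS} A.~Sannai and A.~K.~Singh, {\em Galois extensions, plus closure, and maps on local cohomology}, Adv. Math. 229 (2012).

\bibitem[Se]{Se} J.-P.~Serre, {\em Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958.

\bibitem[ST]{ST} K.~Shimomoto and E.~Tavanfar, {\em On local rings without small Cohen-Macaulay algebras in mixed characteristic}, Math. Res. Lett. 32 (2025).

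\bibitem[Ya]{Ya} K.~Yanagawa, {\em Alexander duality for Stanley-Reisner rings and squarefree $\N^n$-graded modules}, J. Algebra 225 (2000).

\bibitem[Zo]{Zo} H.~Zou, {\em Rational multisections and unirationality of supersingular K3 surfaces}, arXiv:2611.26115.

\end{thebibliography}

\end{document}
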